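\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\LO}{\mathbb L\Omega}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\st}{\mathrm{st}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\THH}{THH}
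\newcommand{\head}[1]{\subsubsection*{#1}}
\title{\textbf{The Cotangent Complex of $\overline{\Spec\ZZ}$ over the Field with One Element}\\[2mm]
\large The Steenrod algebra and the sphere spectrum in non-additive geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A polynomial can be differentiated, and much of what we know about function fields comes from doing so. The integers have no non-zero derivation, since they have no ring of constants below them. One of the main reasons for wanting a field with one element $\FF$ is to supply these constants.

Haran's language of $\FF$-rings \cite{H17} does this in a definite way. The base $\FF$ is the category of finite sets and partial bijections. A ring $R$ is replaced by its category of matrices $\FF(R)$, and the real prime by the category of $\ell_2$-contractions. Every $\FF$-ring $A$ has a module of differentials $\Omega(A/\FF)$ and a Quillen cotangent complex $\LO(A/\FF)$, with homology modules $L_n\Omega(A/\FF)$. A module has a component $M_{Y,X}$ for each pair of finite sets. The construction of this complex closes the first part of \cite{H17}, and it leaves three questions.

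\medskip
\noindent\textbf{The question of the higher differentials:} What is $\LO(\FF(\ZZ)/\FF)$? If $\Spec\ZZ$ were a smooth curve over $\FF$, there would be nothing in positive degrees.

\medskip
\noindent\textbf{The question at infinity:} What do the real and complex primes add to it?

\medskip
\noindent\textbf{The question of the two absolute bases:} Topology has its own object below $\ZZ$, the sphere spectrum $\Sph$. How is the calculus over the purely combinatorial $\FF$ related to the calculus over $\Sph$?

\medskip
We answer all three. Write $\Zb[S]=\ZZ[S]/\ZZ\cdot0$ for a pointed set $S$, and $HR$ for the Eilenberg--Mac Lane spectrum of $R$. Let $\cA_*=\pi_*(H\ZZ\wedge H\ZZ)$ be the integral dual Steenrod algebra.

\head{Theorem A}
{\it For every $\FF$-ring $A$ there is a natural exact triangle
\[
\LO(A/\FF)\longrightarrow A^{1,1}\longrightarrow Q(A),
\]
where $A^{1,1}$ is the free module on one generator of degree $([1],[1])$, and $Q(A)$ is an explicit complex made of the factorizations of arrows of $A$ through direct sums. For a ring $R$ this gives an exact sequence
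\[
0\to\Omega(\FF(R)/\FF)_{Y,X}\to\Zb[R^Y]\otimes\Zb[R^X]\to R^{Y\times X}\to0,
\]
and isomorphisms
\[
L_n\Omega(\FF(R)/\FF)_{Y,X}\cong\pi_{n+1}(H\ZZ\wedge HR)^{Y\times X},\qquad n\ge1 .
\]}

Thus \emph{the higher differentials of the integers over $\FF$ are the dual Steenrod algebra}. For $X=Y=[1]$ and $n=1,\dots,7$ they are
\[
\ZZ/2,\quad0,\quad\ZZ/6,\quad0,\quad(\ZZ/2)^2,\quad0,\quad\ZZ/2\oplus\ZZ/30 .
\]
Every prime $p$ occurs, for the first time in degree $2p-3$.

\head{Theorem B}
{\it Let $K$ be a number field, and $j:\Spec\cO_K\to\overline{\Spec\cO_K}$ the compactification. For $n\ge1$ the $n$-th homology sheaf of the cotangent complex of $\overline{\Spec\cO_K}$ over $\FF$ has components $(\cA_{n+1}\otimes j_*\cO)^{Y\times X}$. It vanishes at the real and complex primes. The cotangent complex of the residue field at such a prime is free of rank one.}

\head{Theorem C}
{\it For a commutative ring $R$, the Quillen homology of $R$ over $\FF$ with coefficients in $R$ is topological Hochschild homology: $D_n(R/\FF)\cong\THH_{n+1}(R)$ for all $n\ge0$.}

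\medskip
There is also a non-linear statement. Call a simplicial $\FF$-ring $A$ \emph{additive} if $\pi_0A=\FF(R)$ for a ring $R$, and the maps $A_{Y,X}\to(A_{1,1})^{Y\times X}$ given by the matrix coefficients are weak equivalences.

\head{Theorem D}
{\it Connective associative ring spectra embed fully faithfully in the homotopy theory of simplicial $\FF$-rings, extending $R\mapsto\FF(R)$. The image consists of the additive objects. The embedding has a left adjoint, and this adjoint takes $\FF$ to the sphere spectrum $\Sph$.}

\medskip
So if we adjoin addition and negatives to $\FF$ we get $\ZZ$, and if we adjoin them up to homotopy we get $\Sph$.

The earlier languages of Haran \cite{H07} and Durov \cite{Du} impose total commutativity, and in them $\ZZ\otimes_\FF\ZZ=\ZZ$. One might hope that the derived tensor product brings back the arithmetical plane. It does not.

\head{Theorem E}
{\it Simplicial commutative rings embed fully faithfully in the homotopy theory of totally commutative $\FF$-rings, and in that of Durov's generalized rings with zero. In both theories $\ZZ\otimes^{\mathbb L}_\FF\ZZ\simeq\ZZ$, and the Quillen cohomology of $\ZZ$ over $\FF$ vanishes with all coefficients.}

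\medskip
Of the cotangent complex, only the degree zero part was known. Haran gives generators and relations for $\Omega(\FF(R)/\FF)$, and right exact sequences like the one in Theorem A \cite[\S7.8, \S7.9]{H17}. He develops the homotopical foundations further in \cite{H20}, \cite{H22}. We know of no earlier computation of $L_n\Omega(\FF(\ZZ)/\FF)$ for any $n\ge1$.

The closest results concern other structures. Our triangle is an analogue of Quillen's triangle for associative algebras \cite{Q}. Harpaz, Nuiten and Prasma \cite{HNP} describe the cotangent complex of a category. Hoang \cite{Ho} does this for operads, and for the $E_\infty$-operad he meets the stable cohomotopy of $\Gamma$-modules of Pirashvili \cite{Pi}, whose covariant form is our main tool. Jibladze and Pirashvili \cite{JP1}, \cite{JP2} identify the Quillen cohomology of an algebraic theory with the cohomology of a category, and for modules over a ring with Mac Lane cohomology; see also Schwede \cite{Sch}. For an algebraic theory the diagonal $\binom11$ belongs to the base, while over $\FF$ it has to be resolved along with addition. The last step of Theorem C is the theorem of Pirashvili and Waldhausen \cite{PW}. The sphere spectrum is used as a base below $\ZZ$ by To\"en and Vaqui\'e \cite{TV} and by Connes and Consani \cite{CC}; Theorem D obtains it from $\FF$.

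Outside \S8, resolutions are taken among all $\FF$-rings, as in the definition of \cite[\S7.10]{H17}. We do not treat resolutions within the commutative $\FF$-rings, nor intersection theory on the arithmetical plane.

\medskip
The sections are arranged as follows.

\S1 We recall the language, and describe the free $\FF$-rings by diagrams.

\S2 We define the complex of factorizations $Q(A)$.

\S3 We prove the triangle. The main step is to compute $Q$ for a free $\FF$-ring, by cutting diagrams.

\S4 We compute $Q$ for rigs, completing Theorem A, and we treat the commutative quotient of $\LO$.

\S5 We compute $Q$ at the real and complex primes, and prove Theorem B.

\S6, \S7 and \S8 contain the proofs of Theorems C, D and E.

\section{$\FF$-rings}

\subsection{Notations}

Section numbers in references to \cite{H17} are those of its arXiv version. We take the objects of $\FF$ to be the hereditarily finite sets, so they are closed under subsets, products and disjoint unions.

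An \emph{$\FF$-ring} is a symmetric monoidal category $(A,\oplus)$ with a strict symmetric monoidal functor $\FF\to A$ which is the identity on objects, such that the empty set $[0]$ is initial and final. We allow the zero $\FF$-ring. The set of arrows $X\to Y$ is $A_{Y,X}$. For $x\in X$ we have $j_x\in\FF_{X,1}$, and the \emph{coefficients} of $a\in A_{Y,X}$ are $a_{y,x}=j_y^taj_x$. The inclusion of a subset is denoted by $\iota$, and its transpose by $\pi$. Since $[0]$ is a zero object,
\begin{equation}\label{block}
\pi_1\circ(f_1\oplus f_2)=f_1\circ\pi_1,\qquad(f_1\oplus f_2)\circ\iota_1=\iota_1\circ f_1 .
\end{equation}

An \emph{$A$-module} is a functor $M:A\times A^{op}\to Ab$ which vanishes when either variable is $[0]$. It is a \emph{matrix module} if the coefficient maps $M_{Y,X}\to(M_{1,1})^{Y\times X}$ are bijective. The free module $A^{W,Z}$ is given by
\[
(A^{W,Z})_{Y,X}=\Zb[A_{Y,W}]\otimes\Zb[A_{Z,X}],\qquad\Hom_A(A^{W,Z},M)=M_{W,Z}.
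\]
We write $[b|a]$ for $b\otimes a$. Extension of scalars $M\mapsto M^A$ along $B\to A$ takes $B^{W,Z}$ to $A^{W,Z}$.

The module $\Omega(B/\FF)^A$ is generated by symbols $df$ of degree $(W,Z)$, for $f\in B_{W,Z}$, with the relations
\begin{equation}\label{rel}
df=0\ \ (f\in\FF),\qquad d(gf)=dg\circ f+g\circ df,\qquad d(f_1\oplus f_2)=\iota_1\,df_1\,\pi_1+\iota_2\,df_2\,\pi_2 .
\end{equation}
If $B$ is a free $\FF$-ring, this module is free \cite[\S7.6]{H17}.

A \emph{free resolution} is an augmented simplicial $\FF$-ring $P\to A$, free in each dimension, such that every $P_{Y,X}\to A_{Y,X}$ is a weak equivalence. The cotangent complex is $\LO(A/\FF)=\Omega(P/\FF)^A$, where $P$ is the standard free resolution \cite[\S7.10]{H17}. Our arguments apply to any free resolution. A free $\FF$-ring with involution is also free as an $\FF$-ring, so they compute as well the complex underlying the cotangent complex with involution.

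\subsection{Free $\FF$-rings}

We need the description of \cite[\S2.7]{H17} in the following form. Fix a set of symbols $\delta$, each with a degree $(Y_\delta,X_\delta)$.

\head{Definition 1.1}
{\it A \underline{diagram} from $X$ to $Y$ consists of a finite set of vertices $v$, each labelled by a symbol $\delta(v)$, and a partial bijection
\[
\text{from}\quad X\amalg\coprod_vY_{\delta(v)}\quad\text{to}\quad Y\amalg\coprod_vX_{\delta(v)} .
\]
The matched pairs are the edges. A directed path may cross a vertex $v$ from any point of $X_{\delta(v)}$ to any point of $Y_{\delta(v)}$, and we require that there be no closed directed path. The diagram is \underline{pruned} if every vertex lies on a directed path from $X$ to $Y$.}

\medskip
In a pruned diagram every edge lies on such a path too. To \emph{prune} a diagram is to delete all the vertices and edges which lie on no such path. Isomorphisms are bijections of vertices which preserve the labels and the partial bijection, with $X$ and $Y$ fixed. A pruned diagram has no automorphism but the identity, since each vertex is reached from a point of $X$ by following specified edges.

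We add diagrams by disjoint union. We compose them by joining the edges which meet at a point of the middle set, dropping those left unmatched, and pruning. A path across a joined diagram is a succession of paths across its pieces, so composition is associative.

\head{Lemma 1.2}
{\it The isomorphism classes of pruned diagrams form the free $\FF$-ring on the symbols $\delta$.}

\begin{proof}
They form an $\FF$-ring generated by the symbols. Suppose the symbols are given values in an $\FF$-ring $A$. Close the unmatched points of a diagram with the arrows $[0]\to[1]$ and $[1]\to[0]$. By the graphical calculus of symmetric monoidal categories \cite{JS}, the diagram then has a value in $A$, compatible with joining and with disjoint union. Pruning can be done by repeatedly deleting a vertex which has no incoming edge, or no outgoing edge. Such a step does not change the value, because $[0]$ is initial and final. So the value is a homomorphism.
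\end{proof}

\section{The complex of factorizations}

\subsection{Stabilization}

Let $\Gamma$ be the category of finite sets and partially defined maps, or equivalently of finite pointed sets. A \emph{$\Gamma$-complex} is a functor $T$ from $\Gamma$ to non-negatively graded chain complexes, of abelian groups or of $A$-modules, with $T([0])=0$.

The simplicial circle $\Delta^1/\partial\Delta^1$ is a simplicial object $k\mapsto[k]$ of $\Gamma$. Let $T^{(n)}$ be the total complex of the $n$-fold simplicial complex $T([k_1]\times\dots\times[k_n])$, shifted down by $n$. Only terms with all $k_i\ge1$ occur. Those with $k_{n+1}=1$ form a copy of $T^{(n)}$ in $T^{(n+1)}$. Put
\[
T^{\st}=\bigcup_nT^{(n)} .
\]
Its homology is the stable homotopy $\varinjlim\pi_{*+n}T(S^n)$ of \cite{Se}, \cite{Pi}. Its terms are direct sums of terms of the complexes $T(I)$. Hence $T\mapsto T^{\st}$ is exact, commutes with sums and filtered colimits, and preserves quasi-isomorphisms.

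For a finite set $J$, let $\nabla:I\times J\to I$ be the projection, and let $p_j$ be its restriction to $I\times\{j\}$, viewed as a partial map. Let $\ZZ[I]$ denote the functor taking $I$ to the free abelian group on $I$. The next lemma is standard.

\head{Lemma 2.1}
{\it (i) Let $T(I)=\ZZ[I]^{\otimes m}$. If $m=1$, then $\ZZ=T([1])\to T^{\st}$ is a quasi-isomorphism. If $m\ge2$, then $T^{\st}$ is acyclic.

(ii) For any $T$, the maps $\nabla$ and $\sum_jp_j$ from $T(-\times J)^{\st}$ to $T^{\st}$ agree on homology.}

\begin{proof}
(i) Here $T^{(n)}=(T^{(1)})^{\otimes n}$, and $T^{(1)}$ is the reduced chain complex of $S^m$ shifted down by one. So the homology of $T^{(n)}$ is $\ZZ$, placed in degree $n(m-1)$. For $m=1$ it is generated by $T([1])$.

(ii) The two maps agree after composition with $\bigoplus_JT\to T(-\times J)$, so it suffices to show that this map becomes a quasi-isomorphism on stabilizing. The representable functors on $\Gamma$ linearize to $(\ZZ\oplus\ZZ[I])^{\otimes m}$, so $T$ has a resolution by sums of functors $\ZZ[I]^{\otimes m}$ with $m\ge1$. For $m=1$ the map is an isomorphism. For $m\ge2$ both sides become acyclic by (i).
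\end{proof}

\subsection{Factorizations}

Let $B\to A$ be a homomorphism of $\FF$-rings, which we omit from the notation. For $I\in\Gamma$, let $B\langle I\rangle$ be the category of \emph{$I$-coloured sets} $(Z,\kappa:Z\to I)$. Put $Z_i=\kappa^{-1}(i)$. The arrows $(Z,\kappa)\to(Z',\kappa')$ are the elements of $B_{Z',Z}$ of the form $\bigoplus_if_i$, with $f_i\in B_{Z'_i,Z_i}$. This category is equivalent to $B^I$.

\head{Definition 2.2}
{\it The \underline{category of factorizations} $\cE^A_B(I)_{Y,X}$ has for objects the $(b,Z,\kappa,a)$, where $(Z,\kappa)$ is $I$-coloured, $a\in A_{Z,X}$ and $b\in A_{Y,Z}$. An arrow to $(b',Z',\kappa',a')$ is an arrow $f$ of $B\langle I\rangle$ such that $a'=fa$ and $b=b'f$.}

\medskip
A partial map $\alpha:I\to J$ acts by
\[
(b,Z,\kappa,a)\mapsto(b\iota,Z^\alpha,\alpha\kappa,\pi a),\qquad f\mapsto\pi f\iota ,
\]
where $Z^\alpha$ is the domain of $\alpha\kappa$. By (\ref{block}), this makes $\cE^A_B(-)_{Y,X}$ a functor from $\Gamma$ to categories, with the base point $Z=[0]$. Define a $\Gamma$-complex of free $A$-modules by
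\begin{equation}\label{bar}
T^A_B(I)_k=\bigoplus_{Z_0\to\dots\to Z_k\text{ in }B\langle I\rangle}A^{Z_k,Z_0},
\end{equation}
with the differential of the bar construction.

Its $(Y,X)$ component is the chain complex of the nerve of $\cE^A_B(I)_{Y,X}$, modulo the nerves of the two full subcategories $\{a=0\}$ and $\{b=0\}$. The base point is initial in the first, final in the second, and both in their intersection. So the union of these nerves is contractible, and the natural map
\begin{equation}\label{nerve}
\widetilde C_*\big(\cE^A_B(I)_{Y,X}\big)\longrightarrow T^A_B(I)_{Y,X}
\end{equation}
from the reduced chains of the nerve is a quasi-isomorphism.

\head{Definition 2.3}
{\it The \underline{complex of factorizations} of $A$ is $Q(A)=(T^A_A)^{\st}$. The map $A^{1,1}\to Q(A)$ is the inclusion of the summand $Z_0=[1]$ of $T^A_A([1])_0$.}

\section{The cotangent triangle}

Let $B$ be a free $\FF$-ring, and $B\to A$ a homomorphism. Put $\overline T{}^A_B=T^A_B/T^A_\FF$. This is a $\Gamma$-complex of free $A$-modules, and it vanishes in degree zero.

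\head{Lemma 3.1}
{\it There is a natural isomorphism $H_1\big((\overline T{}^A_B)^{\st}\big)\cong\Omega(B/\FF)^A$.}

\begin{proof}
The term of degree one is $\overline T{}^A_B([1])_1$. It has a generator $df$ for each arrow $f$ of $B$, with $df=0$ for $f\in\FF$. The term of degree two is the sum of $\overline T{}^A_B([1])_2$ and of copies of $\overline T{}^A_B([2])_1$. The boundaries from the first give the Leibniz relations. The second is generated by the arrows $f_1\oplus f_2$, and each copy maps by $\pm(p_1-\nabla+p_2)$. We obtain exactly the relations (\ref{rel}).
\end{proof}

\head{Proposition 3.2}
{\it (i) For a free $\FF$-ring $B$, the complex $(\overline T{}^B_B)^{\st}$ has homology only in degree one.

(ii) The map $\FF^{1,1}\to(T^\FF_\FF)^{\st}$ is a quasi-isomorphism.}

\begin{proof}
Fix $X$ and $Y$. By (\ref{nerve}) we may work with the nerves of $\cE^B_\FF(I)\subseteq\cE^B_B(I)$.

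\medskip\noindent\underline{Step 1: tight factorizations.} Call $(b,Z,\kappa,a)$ \emph{tight} if every $z\in Z$ is the end of an edge of $a$ and the beginning of an edge of $b$. The tight objects are preserved by $\Gamma$. We claim that for each $I$ the inclusion of the full subcategory of tight objects is a homotopy equivalence.

Let $Z^a\subseteq Z$ be the set of ends of edges of $a$, with inclusion $\iota$, so that $a=\iota\pi a$. Let $f$ be an arrow to $(b',Z',\kappa',a')$. A path of $f$ which begins in $Z^a$ ends in $Z'^{a'}$, because $a'=fa$. Hence $f\iota=\iota'\pi'f\iota$. It follows that
\[
(b,Z,\kappa,a)\mapsto(b\iota,Z^a,\kappa,\pi a),\qquad f\mapsto\pi'f\iota
\]
is a functor, and that $\iota$ is a natural transformation from it to the identity. This deforms the category onto the objects with $Z^a=Z$. Dually, restriction to the beginnings of edges of $b$ deforms these objects onto the tight ones. Since $\iota$ and $\pi$ lie in $\FF$, the argument works for $\cE^B_\FF$ as well.

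\medskip\noindent\underline{Step 2: cuts.} A \emph{down-set} of a pruned diagram $G\in B_{Y,X}$ is a set $U$ of vertices which contains, along with any vertex, all those having a path to it. Let $\partial U$ be the set of edges which begin in $X\cup U$ and do not end in $U$. Every path from $X$ to $Y$ contains exactly one edge of $\partial U$. For down-sets $U\subseteq U'$ we have the \emph{slice} $G[U,U']$, a pruned diagram from $\partial U$ to $\partial U'$ with vertices $U'\setminus U$. Let $\Pi(U,U')$ be its set of connected components; an edge of $\partial U\cap\partial U'$ is a component by itself. Each component meets both $\partial U$ and $\partial U'$.

For a tight object, no pruning occurs in the composition $G=ba$. The vertices of $a$ form a down-set $U$ of $G$, and $Z$ is identified with $\partial U$. These identifications are unique, since $G$ has no automorphisms. So the isomorphism classes of tight objects are the triples
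\[
(G,\ U,\ \kappa:\partial U\to I).
\]
Let $f:Z\to Z'$ be an arrow between tight objects. Every point of $Z$ begins an edge of $f$, because $b=b'f$. Every point of $Z'$ ends one, because $a'=fa$. Hence no pruning occurs in $G=b'fa$, and so $U\subseteq U'$ and $f=G[U,U']$. This slice is an arrow of $B\langle I\rangle$ exactly when $\kappa$ and $\kappa'$ come from one map $\Pi(U,U')\to I$.

Thus the tight objects of $\cE^B_B(I)$ form a category equivalent to a partially ordered set of triples. Those of $\cE^B_\FF(I)$ form a category equivalent to the same set with the discrete order. Passing to isomorphism classes commutes with the action of $\Gamma$. Taking normalized chains, we may therefore replace $(\overline T{}^B_B)_{Y,X}$ by the $\Gamma$-complex $S$ for which $S(I)_k$, $k\ge1$, has the basis
\[
\big(G,\ U_0\subsetneq\dots\subsetneq U_k,\ \lambda:\Pi(U_0,U_k)\to I\big).
\]

\medskip\noindent\underline{Step 3: a filtration.} Give such a basis element the weight
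\[
\#\{\text{edges of }G\}+\#(U_k\setminus U_0).
\]
The inner faces keep the weight, and the two outer faces lower it. Let $\alpha$ be an arrow of $\Gamma$. If $\alpha\lambda$ is everywhere defined, then $\alpha$ only replaces $\lambda$ by $\alpha\lambda$. Otherwise it replaces $G$ by a subdiagram with fewer edges, and lowers the weight. So the weight defines an increasing filtration of $S$ by $\Gamma$-complexes, with associated graded
\[
\bigoplus_{G,\ U\subsetneq U'}C(U,U')\otimes\ZZ[I]^{\otimes\Pi(U,U')} .
\]
Here $C(U,U')$ is the complex of chains of down-sets from $U$ to $U'$, with the inner faces only. It is the augmented chain complex of the ordered set of down-sets strictly between $U$ and $U'$, shifted up by two. We stabilize each summand.

If the slice $G[U,U']$ is not connected, the result is acyclic by Lemma 2.1(i).

If the slice is connected and has one vertex, then $C(U,U')$ is $\ZZ$ in degree one, and the same is true of the homology of the result.

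Suppose the slice is connected and has at least two vertices. Then two of its vertices are joined by an edge. So the set $V_0$ of minimal vertices of $U'\setminus U$ is a non-empty proper down-set of $U'\setminus U$. Every non-empty down-set $V$ of $U'\setminus U$ meets $V_0$, and
\[
V\supseteq V\cap V_0\subseteq V_0
\]
contracts the ordered set of non-empty proper down-sets. Hence $C(U,U')$ is acyclic.

Thus the graded pieces of $S^{\st}$ have homology only in degree one. The filtration is exhaustive and bounded below, so (i) follows.

\medskip\noindent\underline{Step 4.} For (ii) take $B=\FF$. By Steps 1 and 2, $T^\FF_\FF(I)_{Y,X}$ is quasi-isomorphic to the free abelian group on the pairs consisting of a non-zero partial bijection $G$ and a colouring of its edges by $I$. Filter by the number $m$ of edges. Each $G$ contributes $\ZZ[I]^{\otimes m}$. By Lemma 2.1(i) only the first step $m=1$ survives stabilization, and it gives $\ZZ^{Y\times X}=(\FF^{1,1})_{Y,X}$.
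\end{proof}

\head{Theorem 3.3}
{\it For every $\FF$-ring $A$ there is a natural exact triangle of complexes of $A$-modules
\[
\LO(A/\FF)\xrightarrow{\ \partial\ }A^{1,1}\longrightarrow Q(A).
\]
On $L_0\Omega=\Omega$ we have, up to a global sign,
$\partial(df)=\sum_{x}[fj_x|j_x^t]-\sum_{y}[j_y|j_y^tf]$ for $f\in A_{Y,X}$.}

\begin{proof}
Let $B$ be free. By Lemma 3.1 and Proposition 3.2, the natural maps
\[
(\overline T{}^B_B)^{\st}\to\Omega(B/\FF)[1],\qquad\FF^{1,1}\to(T^\FF_\FF)^{\st}
\]
are quasi-isomorphisms between non-negative complexes of projective modules. So they are chain homotopy equivalences, and remain so after extension of scalars. For every $B\to A$ we get quasi-isomorphisms
\[
(\overline T{}^A_B)^{\st}\to\Omega(B/\FF)^A[1],\qquad A^{1,1}\to(T^A_\FF)^{\st}.
\]
Now let $P\to A$ be a free resolution, and pass to total complexes. In bar degree $k$, the complex $T^A_P(I)$ is the sum, over sequences of coloured sets $Z_0,\dots,Z_k$, of
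\[
\ZZ\Big[\prod_{r=1}^k\prod_{i\in I}P_{Z_{r,i},Z_{r-1,i}}\Big]\otimes A^{Z_k,Z_0}.
\]
A finite product of weak equivalences is a weak equivalence, so $T^A_P\to T^A_A$ is a quasi-isomorphism. We obtain quasi-isomorphisms of complexes of projectives
\begin{equation}\label{zigzag}
\Omega(P/\FF)^A[1]\longleftarrow(\overline T{}^A_P)^{\st}\longleftarrow\Cone\big(A^{1,1}\to(T^A_P)^{\st}\big)\longrightarrow\Cone\big(A^{1,1}\to Q(A)\big).
\end{equation}
This is the triangle. The boundary of the generator $df$ is the difference of the factorizations $(f,X,id)$ and $(id,Y,f)$. By Lemma 2.1(ii) with $J=Z$, the class of $(b,Z,a)$ in $H_0((T^A_\FF)^{\st})=A^{1,1}$ is $\sum_z[bj_z|j_z^ta]$. This gives the formula for $\partial$.
\end{proof}

\section{Rings and rigs}

\subsection{The Steenrod algebra}

A commutative monoid $M$ gives a functor $I\mapsto M^I$ on $\Gamma$, by summing along fibres. Put
\[
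\cQ(M)=\big(I\mapsto\Zb[M^I]\big)^{\st}.
\]
This is a form of the stable complex of Eilenberg and Mac Lane \cite{EM}. Its homology is the stable homology of the iterated classifying spaces $B^nM$. For $n\ge1$ these do not change, up to homotopy, when $M$ is replaced by its Grothendieck group $M^{\gp}$. Hence
\begin{equation}\label{EM}
H_n\cQ(M)=\pi_n(H\ZZ\wedge HM^{\gp}).
\end{equation}
This group is $M^{\gp}$ for $n=0$, and is zero for $n=1$. It is $\cA_n\otimes M^{\gp}$ if $M^{\gp}$ is torsion free.

\head{Theorem 4.1}
{\it For every rig $R$ there is a natural quasi-isomorphism $Q(\FF(R))_{Y,X}\to\cQ(R^{Y\times X})$. Consequently the sequence
\[
0\to\Omega(\FF(R)/\FF)_{Y,X}\xrightarrow{\ \partial\ }\Zb[R^Y]\otimes\Zb[R^X]\to(R^{\gp})^{Y\times X}\to0
\]
is exact, where the last map is $[b|a]\mapsto ba$, and for $n\ge1$
\[
L_n\Omega(\FF(R)/\FF)_{Y,X}\cong\pi_{n+1}(H\ZZ\wedge HR^{\gp})^{Y\times X}.
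\]}

\begin{proof}
Let $A=\FF(R)$. For a factorization put $a_i=\pi_ia\in R^{Z_i\times X}$ and $b_i=b\iota_i\in R^{Y\times Z_i}$. The map
\begin{equation}\label{trace}
\cE^A_A(I)_{Y,X}\to(R^{Y\times X})^I,\qquad(b,Z,\kappa,a)\mapsto(b_ia_i)_{i\in I}
\end{equation}
is constant along arrows, and commutes with $\Gamma$ and with the actions of $A$. Its fibre over $(c_i)$ has the initial object $Z_i=X$, $a_i=id$, $b_i=c_i$. So (\ref{trace}) is a homotopy equivalence. It takes the objects with $a=0$ or $b=0$ to zero, so by (\ref{nerve}) it induces a quasi-isomorphism $T^A_A(I)_{Y,X}\to\Zb[(R^{Y\times X})^I]$. Now stabilize, and use Theorem 3.3 and (\ref{EM}).
\end{proof}

This completes the proof of Theorem A.

\head{Example 4.2}
For $R=\NN$ or $\ZZ$, and $n\ge1$, we get $(L_n\Omega)_{1,1}=\cA_{n+1}$. The groups $\cA_n$, $n>0$, are finite of square-free exponent, and they are determined by
\[
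1+(1+t)\sum_{n>0}\dim_{\FF_p}(\cA_n/p)\,t^n=\prod_{i\ge1}\frac{1+t^{2p^i-1}}{1-t^{2p^i-2}},
\]
see \cite{Ca}, \cite{Mi}. This gives the table in the introduction. In particular the cotangent complex of $\FF(\ZZ)$ has homology in infinitely many degrees, although $\FF(\ZZ)$ is finitely presented over $\FF$ \cite[\S2.10]{H17}.

For a $\QQ$-algebra all the higher $L_n\Omega$ vanish. For a rig of characteristic one, where $1+1=1$, we have $R^{\gp}=0$, so $\LO$ is free of rank one.

\subsection{The commutative quotient}

For geometry one passes from a module $M$ to its largest commutative quotient $CM$ \cite[\S7.2]{H17}. Write $C\LO$ for the result of applying $C$ to the complex $\Omega(P/\FF)^A$.

Let $R$ be a principal ideal domain, and let $R^\bullet=R\setminus\{0\}$ be its multiplicative monoid. The ring $\Lambda_R=\ZZ[R^\bullet\times R^\bullet]$ acts on every $\FF(R)$-module, by scalar matrices on the left and on the right. Let $\mathfrak J$ be the kernel of the multiplication map $\Lambda_R\to R$. By \cite[\S7.2, Remark 3]{H17}, a module is commutative exactly when $\mathfrak J$ kills it. So $CM=R\otimes_{\Lambda_R}M$. The module $N(R)=C(\FF(R)^{1,1})$ is the one of \cite[\S7.9]{H17}.

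\head{Corollary 4.3}
{\it For a principal ideal domain $R$ there is an exact triangle
\[
C\LO(\FF(R)/\FF)_{Y,X}\to N(R)_{Y,X}\to R\otimes^{\mathbb L}_{\Lambda_R}\cQ(R^{Y\times X}).
\]
In particular we have an exact sequence
\[
0\to(\mathfrak J/\mathfrak J^2)^{Y\times X}\to C\Omega(\FF(R)/\FF)_{Y,X}\xrightarrow{\ \partial\ }N(R)_{Y,X}\to R^{Y\times X}\to0 .
\]}

\begin{proof}
The maps (\ref{zigzag}) are chain homotopy equivalences, so we may apply $C$ to the triangle. Choose one primitive matrix in each class modulo units. Every non-zero matrix is in a unique way a multiple of one of these by an element of $R^\bullet$. Hence the components of a free $\FF(R)$-module are free over $\Lambda_R$, and $CQ(\FF(R))$ computes the derived tensor product. As $H_1\cQ=0$, the first homology of this product is $\Tor_1^{\Lambda_R}(R,R)^{Y\times X}=(\mathfrak J/\mathfrak J^2)^{Y\times X}$.
\end{proof}

This determines the kernel of $\partial$ in \cite[Theorem 7.9.2]{H17} for such $R$. For $R=\ZZ$ we have $\mathfrak J/\mathfrak J^2=(\ZZ/2\oplus\bigoplus_p\ZZ)^2$. The classes $dn=(n,1)-n$, for $n>0$, satisfy $dn=\sum_pv_p(n)\frac np\,dp$. So this kernel is where the arithmetic derivative of \cite{KOW} lives.

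\section{The real primes}

\subsection{A partition of unity}

Let $R\subseteq\CC$ be a subring which contains $s=1/N$ for some integer $N\ge2$. Let $A\subseteq\FF(R)$ be the $\FF$-ring of matrices with $\ell_2$ operator norm at most one. For $R=\cO_K[1/N]$ these are the affine charts at infinity of \cite[\S5.3]{H17}. For $R=K$ they are the local rings $\cO_{K,\eta}$.

\head{Theorem 5.1}
{\it (i) The map $Q(A)\to Q(\FF(R))$ is a quasi-isomorphism. So the sequence
\[
0\to\Omega(A/\FF)_{Y,X}\to\Zb[A_{Y,1}]\otimes\Zb[A_{1,X}]\to R^{Y\times X}\to0
\]
is exact, and $L_n\Omega(A/\FF)_{Y,X}\cong(\cA_{n+1}\otimes R)^{Y\times X}$ for $n\ge1$.

(ii) Let $\bar A$ be a quotient of $A$ in which $s=0$, such as the residue field of \cite[\S2.4]{H17}. Then $Q(\bar A)$ is acyclic, and $\LO(\bar A/\FF)\simeq\bar A^{1,1}$.}

\begin{proof}
Fix $X,Y$, and write $\cE(I)=\cE^A_A(I)_{Y,X}$. Let $J$ have $N^2$ elements, and put
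\[
u=(s,\dots,s)\in A_{1,J},\qquad v=u^t\in A_{J,1}.
\]
Write $u_Z=\bigoplus_Zu$, $v_Z=\bigoplus_Zv$ and $f^J=\bigoplus_Jf$. For $f\in A_{Z',Z}$ we have
\[
u_Zv_Z=id,\qquad f^Jv_Z=v_{Z'}f,\qquad u_{Z'}f^J=fu_Z .
\]
So there are functors $\theta:\cE(I)\to\cE(I\times J)$ and $\sigma:\cE(I)\to\cE(I)$, given by
\begin{align*}
\theta(b,Z,\kappa,a)&=(bu_Z,\ Z\times J,\ \kappa\times id,\ v_Za),&\theta(f)&=f^J,\\
\sigma(b,Z,\kappa,a)&=(sb,\ Z,\ \kappa,\ sa),&\sigma(f)&=f.
\end{align*}
The arrows $v_Z$ form a natural transformation from the identity to $\nabla\theta$. The bijections $Z\to Z\times\{j\}$ form one from $\sigma$ to $p_j\theta$. All these commute with $\Gamma$ and preserve the base point. By Lemma 2.1(ii) we get, on the homology of $Q(A)_{Y,X}$,
\begin{equation}\label{unity}
id=(\nabla\theta)_*=\sum_{j\in J}(p_j\theta)_*=N^2\sigma_* .
\end{equation}
The same computation holds for $\bar A$. There $\sigma$ takes values in $\{a=0\}$, so $\sigma_*=0$. This proves (ii).

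For (i), let $\cE^m(I)$ be defined like $\cE(I)$, with arrows in $A\langle I\rangle$, but with $a$ and $b$ allowed to be matrices over $R$ of norm at most $N^m$. Scaling identifies $\cE^m$ with $\cE$, and the inclusion $\cE^m\subseteq\cE^{m+1}$ with $\sigma$. By (\ref{unity}), $\sigma_*$ is bijective. So $Q(A)_{Y,X}$ can be computed from $\cE^\infty=\bigcup_m\cE^m$, in which $a$ and $b$ are arbitrary.

By Theorem 4.1, it remains to show that the map (\ref{trace}) has contractible fibres on $\cE^\infty(I)$. The fibre over $(c_i)$ is the increasing union of the full subcategories
\[
\{\ \|a_i\|\le N^m\text{ for all }i\ \}.
\]
The $m$-th one has the initial object $Z_i=X$, $a_i=N^m\cdot id$, $b_i=N^{-m}c_i$. Indeed, the only possible arrow from it to $(b',Z',\kappa',a')$ is $\bigoplus_iN^{-m}a'_i$, and this matrix has norm at most one. So the fibre is contractible.
\end{proof}

\subsection{The compactified $\Spec\cO_K$}

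Let $\cX=\overline{\Spec\cO_K}$ be the limit space of \cite[\S5.3]{H17}. Its local rings are $\FF(K)$, the $\FF(\cO_{K,\mathfrak p})$ and the $\cO_{K,\eta}$. Let $\cO$ be the ordinary structure sheaf of $\Spec\cO_K$. We have $\cO_\cX\subseteq\FF(j_*\cO)$, and the stalk of $j_*\cO$ at a prime $\eta$ is $K$. Define $\LO(\cX/\FF)$ by applying the standard resolution to each $\cO_\cX(U)$ and passing to the associated sheaves.

\head{Theorem 5.2}
{\it There is an exact triangle of complexes of sheaves on $\cX$,
\[
\LO(\cX/\FF)_{Y,X}\to(\cO_\cX^{1,1})_{Y,X}\to\cQ\big((j_*\cO)^{Y\times X}\big).
\]
For $n\ge1$ we have $L_n\Omega(\cX/\FF)_{Y,X}=(\cA_{n+1}\otimes j_*\cO)^{Y\times X}$. This sheaf is supported at finite primes, of residue characteristic at most $(n+3)/2$.}

\begin{proof}
The maps (\ref{zigzag}) are natural, so the triangle of Theorem 3.3 sheafifies. The map (\ref{trace}) gives $Q(\cO_\cX)_{Y,X}\to\cQ((j_*\cO)^{Y\times X})$. Our constructions commute with filtered colimits, so we can test this map on the local rings. It is a quasi-isomorphism by Theorem 4.1 at the points of $\Spec\cO_K$, and by Theorem 5.1 at the primes $\eta$. The statement on the support follows from Example 4.2.
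\end{proof}

With Theorem 5.1(ii), this proves Theorem B.

\head{Remark 5.3}
The sheaves of modules in \cite[\S7.3]{H17} are required to be commutative. With this requirement one gets $C\LO(\cX/\FF)$, and its stalks are all given by Corollary 4.3, with $R=K$ at a prime $\eta$.

Indeed, let $A=\cO_{K,\eta}$. In a commutative $A$-module, the commutativity law for $u$ and $v$ reads $N^2\,s\circ m\circ s=m$. So $s$ acts invertibly, and by scaling, commutative $A$-modules are the same as commutative $\FF(K)$-modules. Hence $C$ factors through extension of scalars to $\FF(K)$. On free modules this extension is the colimit along $\sigma$. It takes $A^{1,1}$ to $\FF(K)^{1,1}$, and by the proof of Theorem 5.1 it takes $Q(A)$ to a complex of projectives quasi-isomorphic to $Q(\FF(K))$.

\section{Quillen homology}

For an $A$-module $M$, the Quillen cohomology is $D^n(A/\FF;M)=H^n\Hom_A(\LO(A/\FF),M)$. The complex $\Hom_A(T^A_A([1]),M)$ has the terms $\prod_{Z_0\to\dots\to Z_k}M_{Z_k,Z_0}$. It is the standard complex for the Hochschild--Mitchell cohomology $H^*(A;M)$ of the category $A$.

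\head{Proposition 6.1}
{\it Let $M$ be a matrix module over an $\FF$-ring $A$. Then the restriction
\[
\Hom_A(Q(A),M)\to\Hom_A(T^A_A([1]),M)
\]
is a quasi-isomorphism. Hence $D^n(A/\FF;M)\cong H^{n+1}(A;M)$ for $n\ge1$.}

\begin{proof}
Write $T=T^A_A$. The inclusions $[1]\to I$ give a map of $\Gamma$-complexes $\ZZ[I]\otimes T([1])\to T(I)$. By Lemma 2.1(i), the stabilization of the source is chain homotopy equivalent to $T([1])$. So it suffices to show that for each $I$ this map becomes a quasi-isomorphism after applying $\Hom_A(-,M)$.

The complex $\Hom_A(T(I),M)$ computes the cohomology of the category $A^I$ with coefficients in $(Z',Z)\mapsto M_{Z',Z}$. As $M$ is a matrix module, these coefficients are the direct sum over $i,j\in I$ of the bifunctors $M^{ij}(Z',Z)=M_{Z'_i,Z_j}$. By the Eilenberg--Zilber theorem we can take cohomology one factor of $A^I$ at a time.

In a factor other than $i$ and $j$ the coefficients $M^{ij}$ are constant. The nerve of $A$ is contractible, so this factor can be dropped. If $i\ne j$, the coefficients in the factor $i$ are a covariant functor. Its cohomology is its value at the initial object $[0]$, which is zero. There remains one copy of $H^*(A;M)$ for each $M^{ii}$. It restricts isomorphically along the $i$-th inclusion $[1]\to I$, and to zero along the others. This proves the first assertion. The second follows from Theorem 3.3, since $A^{1,1}$ is projective.
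\end{proof}

For a ring $R$ and a bimodule $V$, the cohomology of $\FF(R)$ with coefficients in $V^{Y\times X}$ is Mac Lane cohomology \cite{JP1}. So Quillen cohomology over $\FF$ in degree $n\ge1$ is Mac Lane cohomology in degree $n+1$.

Now let $R$ be a commutative ring, and $A=\FF(R)$. For an $A$-module $L$ put
\[
L\otimes_AR=\Big(\bigoplus_{X,Y}L_{Y,X}\otimes R^{X\times Y}\Big)\Big/\big((b\circ l\circ a)\otimes r-l\otimes arb\big).
\]
This functor takes $A^{Y,X}$ to $R^{X\times Y}$. The \emph{Quillen homology} of $R$ over $\FF$ is
\[
D_n(R/\FF)=H_n\big(\LO(A/\FF)\otimes_AR\big).
\]

\begin{proof}[Proof of Theorem C]
We have $\Hom(L\otimes_AR,\QQ/\ZZ)=\Hom_A(L,M)$ for the matrix module $M_{Y,X}=\Hom(R^{X\times Y},\QQ/\ZZ)$. So Proposition 6.1 shows that
\[
T^A_A([1])\otimes_AR\to Q(A)\otimes_AR
\]
is a quasi-isomorphism. The source has the terms $\bigoplus_{Z_0\to\dots\to Z_k}R^{Z_0\times Z_k}$. It computes the homology of the category of finite free $R$-modules with coefficients in $\Hom_R$, and this is $\THH_*(R)$ by \cite{PW}. The map $R=A^{1,1}\otimes_AR\to\THH_0(R)$ is an isomorphism. The theorem now follows from the long exact sequence of Theorem 3.3.
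\end{proof}

\head{Example 6.2}
Let $\mathfrak D$ be the different of a number field $K$. The computations of $\THH$ by B\"okstedt \cite{Bo} and by Lindenstrauss and Madsen \cite{LM} give, for $n\ge1$,
\[
D_{2n-2}(\ZZ/\FF)\cong\ZZ/n,\qquad D_{2n-2}(\cO_K/\FF)\cong\mathfrak D^{-1}/n\cO_K,
\]
and the groups of odd degree vanish.

\section{Ring spectra as $\FF$-rings}

Let $\cH$ be the $\infty$-category of simplicial $\FF$-rings, for the weak equivalences of \cite[\S7.10]{H17}. Ring spectra are associative. We use two general facts.

\begin{enumerate}
\item[(a)] $\cH$ is freely generated under sifted colimits by the finitely generated free $\FF$-rings. Sifted colimits are computed on the spaces $A_{Y,X}$. A functor on $\cH$ which preserves sifted colimits, and finite sums of these free objects, preserves all colimits \cite[\S5.5.8, \S5.5.9]{HTT}.
\item[(b)] A presentable stable $\infty$-category, with a conservative functor to spectra preserving limits and colimits, is the category of modules over the endomorphism ring of this functor. The functor taking a ring spectrum to its category of modules, pointed by the free module of rank one, is fully faithful \cite[\S7.1.2, \S4.8.5]{HA}.
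\end{enumerate}

\head{Definition 7.1}
{\it View $A\in\cH$ as an $\infty$-category. A \underline{representation} of $A$ is a functor $F$ from $A$ to spectra such that for every $X$ the arrows $j_x$ induce an equivalence $\bigoplus_XF([1])\to F(X)$.}

\medskip
The category $\Rep(A)$ of representations is closed under limits, colimits and pointwise truncations, and $F\mapsto F([1])$ is conservative on it. By (b), it is the category of modules over a ring spectrum $\cL A$, which depends functorially on $A$.

The free module of rank one admits no non-zero map to a representation whose homotopy lies in negative degrees. So it is connective, and therefore $\cL A$ is connective.

The $\infty$-category of $A$ is associated with the simplicial space $k\mapsto\coprod\prod_{r=1}^kA_{X_r,X_{r-1}}$, whose formation commutes with sifted colimits. The condition in Definition 7.1 involves only the restriction of $F$ to $\FF$. Hence $\Rep$ takes sifted colimits to limits, formed along the restriction functors. These are colimits of presentable categories along the left adjoints. By (b), $\cL$ preserves sifted colimits.

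The action of $A_{1,1}$ on $F([1])$, preceded by the coefficient map, gives a natural map
\[
\rho:A_{Y,X}\to(\Omega^\infty\cL A)^{Y\times X}.
\]
On components it is a homomorphism $\pi_0A\to\FF(\pi_0\cL A)$.

\head{Proposition 7.2}
{\it Let $B$ be the free $\FF$-ring on symbols $\delta$. Then $\cL B$ is the free ring spectrum on the elements $\rho(\delta)_{y,x}$. In particular $\cL\FF=\Sph$.}

\begin{proof}
Let $\Lambda$ be the free ring on symbols $\delta_{y,x}$, and put $E=H\ZZ\wedge\cL B$. Both ring spectra in the statement are connective. So it suffices to show that the induced map $H\Lambda\to E$ is an equivalence.

A discrete representation of $B$ is an abelian group $V$, with an extension to $B$ of the functor $X\mapsto V^X$ on $\FF$. By (\ref{block}), such an extension preserves direct sums of arrows. So it is a homomorphism $B\to\FF(\operatorname{End}V)$, that is, a $\Lambda$-module structure on $V$. Thus restriction along $\Lambda\to\pi_0\cL B=\pi_0E$ is an equivalence of categories of modules, and this map is an isomorphism.

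Suppose $n\ge1$ is minimal with $V=\pi_nE\ne0$. The triangle $\tau_{\ge n}E\to E\to H\Lambda$ gives
\[
\Ext^{n+1}_E(\Lambda,V)\cong\Hom_\Lambda(V,V)\ne0 .
\]
The $E$-modules are the $H\ZZ$-modules in $\Rep(B)$. They form a full subcategory of the derived category of functors $B\to Ab$. The functor $X\mapsto\Lambda^X$ has free abelian groups as values, so its bar resolution is projective. Hence
\[
\Ext^{n+1}_E(\Lambda,V)=H^{n+1}(B;M),\qquad M_{Y,X}=\Hom_\ZZ(\Lambda^X,V^Y).
\]
This $M$ is a matrix module. By Proposition 6.1 the last group is $D^n(B/\FF;M)$. It vanishes, since $B$ is its own free resolution. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Proposition 7.2, $\cL$ preserves finite sums of free objects. By (a) it preserves all colimits. So it has a right adjoint $E\mapsto\FF(E)$, from connective ring spectra to $\cH$. Mapping the free $\FF$-ring on one symbol into $\FF(E)$, we find
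\begin{equation}\label{FE}
\FF(E)_{Y,X}\simeq(\Omega^\infty E)^{Y\times X}.
\end{equation}
Under this identification the unit $A\to\FF(\cL A)$ is $\rho$, since the two agree on the free generator.

For $B$ finitely generated and free, we have naturally in $B$
\[
\pi_0\Map(B,\FF(E))=\Hom(\pi_0\cL B,\pi_0E)=\Hom(B,\FF(\pi_0E)).
\]
So $\pi_0\FF(E)=\FF(\pi_0E)$. With (\ref{FE}), this shows that $\FF(E)$ is additive, that $\FF(HR)=\FF(R)$, and that the functor $E\mapsto\FF(E)$ is conservative.

Conversely, let $A$ be additive. Then $A$ is an additive $\infty$-category in which $X$ is the direct sum of copies of $[1]$. Its representations are the functors preserving finite products. For an additive source, $\Omega^\infty$ identifies the product-preserving functors to connective spectra with the product-preserving functors to spaces \cite[\S2]{GGN}. By Yoneda's lemma, the free module of rank one corresponds to $Y\mapsto A_{Y,1}$. So $\rho:A_{1,1}\to\Omega^\infty\cL A$ is an equivalence, and hence so is the unit $A\to\FF(\cL A)$.

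Apply this to $A=\FF(E)$. By the triangle identity, the counit $\cL\FF(E)\to E$ becomes an equivalence after applying $\FF(-)$. As this functor is conservative, the counit is an equivalence. So $E\mapsto\FF(E)$ is fully faithful, and its image consists of the additive objects.
\end{proof}

In particular $\FF\to\FF(\ZZ)$ factors through $\FF(\Sph)$, the initial additive object of $\cH$. The homotopy groups of its space of scalars are the stable homotopy groups of spheres.

\section{Total commutativity}

An $\FF$-ring is \emph{totally commutative} \cite[\S1.3]{H17} if for all $a\in A_{Y,X}$ and $b\in A_{J,I}$
\begin{equation}\label{tc}
\Big(\bigoplus_Ja\Big)\circ\Big(\bigoplus_Xb\Big)=\Big(\bigoplus_Yb\Big)\circ\Big(\bigoplus_Ia\Big).
\end{equation}
Let $\cV$ be the category of these, or else the category of Durov's generalized rings with zero. The latter are the totally commutative $\FF$-rings in which $\oplus$ is the categorical product. In both cases $\cV$ is a many-sorted variety of algebras. Let $s\cV$ be the $\infty$-category of its simplicial objects. In this section ``free'' means free in $\cV$.

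\head{Theorem 8.1}
{\it The functor $R\mapsto\FF(R)$, from simplicial commutative rings to $s\cV$, is fully faithful. An object which receives a map from $\FF(\ZZ)$ lies in its image.}

\begin{proof}
\underline{Step 1: localization.} Let $W$ be free, and $s\in W_{1,1}$. For a simplicial object $T$ under $W$, the localization $T[1/s]$ is the colimit of $T\xrightarrow{s}T\xrightarrow{s}\cdots$, formed on each $T_{Y,X}$. So $T\mapsto T[1/s]$ is an idempotent functor which preserves weak equivalences. The map $T\to T[1/s]$ is a weak equivalence exactly when $s$ is invertible in $\pi_0T$. As $W$ is cofibrant, this functor is a localization of the $\infty$-category of objects under $W$ \cite[5.2.7.4]{HTT}.

Hence $\Map(W[1/s],T)$ is the union of the components of $\Map(W,T)$ on which $s$ becomes invertible in $\pi_0T$. The same holds for commutative rigs in place of $\cV$.

\medskip\noindent\underline{Step 2: addition is unique.} This is the Eckmann--Hilton argument, cf.\ \cite{Du}, \cite[\S2.9]{H17}. Suppose $T\in\cV$ has elements $\mu\in T_{1,2}$ and $\nu\in T_{2,1}$ with all coefficients equal to one. In Durov's case $\nu$ always exists, as the diagonal. By iteration we get $\mu_X\in T_{1,X}$ and $\nu_Y\in T_{Y,1}$ with all coefficients one.

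Apply (\ref{tc}) with $b=\mu_X$, and compose with the diagonal inclusion $X\to X\times X$. This gives $a=(\bigoplus_Y\mu_X)\circ\bigoplus_x(aj_x)$. The dual formula, applied to the columns $aj_x$, then gives
\[
a=\Big(\bigoplus_Y\mu_X\Big)\circ\Big(\bigoplus_{y,x}a_{y,x}\Big)\circ\Big(\bigoplus_X\nu_Y\Big).
\]
For any family of scalars $a_{y,x}$, the right side has that family as coefficients. So the coefficient maps are bijective. In particular $\mu_X$ and $\nu_Y$ are unique. Therefore $x+y=\mu\circ(x\oplus y)\circ\nu$ makes $T_{1,1}$ a commutative rig, and $T=\FF(T_{1,1})$.

\medskip\noindent\underline{Step 3: rigs.} Let $W$ be free on $\mu$, $\nu$ and scalars $x_1,\dots,x_n$, omitting $\nu$ in Durov's case. Let $t_1,\dots,t_r$ be the coefficients of $\mu$ and $\nu$, so $r=4$ or $2$, and let $s$ be their product. In $W[1/s]$ we can rescale $\mu$ and $\nu$ to have coefficients one. By Step 2 and the universal property,
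\[
W[1/s]=\FF(P),\qquad P=\NN[t_1^{\pm1},\dots,t_r^{\pm1},x_1,\dots,x_n].
\]
Let $S$ be a simplicial commutative rig. By Step 1, both sides of
\begin{equation}\label{ff}
\Map(P,S)\to\Map(\FF(P),\FF(S))
\end{equation}
are the same union of components of $S^{r+n}$. So (\ref{ff}) is an equivalence for this $P$, and hence for its retract $\NN[x_1,\dots,x_n]$. The functor $\FF(-)$ preserves sifted colimits, so (\ref{ff}) is an equivalence for every simplicial commutative rig $P$.

Suppose $T\in s\cV$ receives a map from $\FF(\NN)$. Lift the images of $(1,1)$ and $(1,1)^t$ from $\pi_0T$ to vertices. This gives a map $W\to T$, with $n=0$, for which $T\to T[1/s]$ is a weak equivalence. By Step 2, $T[1/s]$ is a simplicial commutative rig.

\medskip\noindent\underline{Step 4: negatives.} For a simplicial commutative rig $S$, form $S^{\gp}$ in each dimension. The map of additive classifying spaces $BS\to BS^{\gp}$ is a weak equivalence, since this is so in each dimension. So $S^{\gp}\simeq\Omega BS$. Hence the idempotent functor $S\mapsto S^{\gp}$ preserves weak equivalences, and $S\to S^{\gp}$ is one exactly when $\pi_0S$ is a ring. Thus simplicial commutative rings form the full subcategory of the simplicial commutative rigs whose $\pi_0$ is a ring. With Step 3, this proves the theorem.
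\end{proof}

\begin{proof}[Proof of Theorem E]
The ring $\ZZ$ is the initial simplicial commutative ring. By Theorem 8.1, the space $\Map(\FF(\ZZ),T)$ is therefore empty or contractible for every $T\in s\cV$. Its diagonal map is then an equivalence, which says that the sum of $\FF(\ZZ)$ with itself in $s\cV$ is $\FF(\ZZ)$. Quillen cohomology groups are homotopy groups of spaces of sections of split extensions $T\to\FF(\ZZ)$. Such a space is a fibre of a map between contractible spaces, so these groups vanish.
\end{proof}

\begin{thebibliography}{GGN}

\bibitem[B\"o]{Bo} M. B\"okstedt, \emph{The topological Hochschild homology of $\ZZ$ and $\ZZ/p$}, preprint, Bielefeld, 1985.

\bibitem[Ca]{Ca} H. Cartan, \emph{Alg\`ebres d'Eilenberg--Mac Lane et homotopie}, S\'eminaire Henri Cartan 7, 1954/55.

\bibitem[CC]{CC} A. Connes, C. Consani, \emph{Absolute algebra and Segal's $\Gamma$-rings}, J. Number Theory 162 (2016), 518--551.

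\bibitem[Du]{Du} N. Durov, \emph{New approach to Arakelov geometry}, arXiv:0704.2030.

\bibitem[EM]{EM} S. Eilenberg, S. Mac Lane, \emph{On the groups $H(\Pi,n)$, I}, Ann. of Math. 58 (1953).

\bibitem[GGN]{GGN} D. Gepner, M. Groth, T. Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015).

\bibitem[H07]{H07} M. J. S. Haran, \emph{Non-additive geometry}, Compos. Math. 143 (2007), 618--688.

\bibitem[H17]{H17} M. J. S. Haran, \emph{New foundations for geometry: two non-additive languages for arithmetical geometry}, Mem. Amer. Math. Soc. 246 (2017), no. 1166; arXiv:1508.04636.

\bibitem[H20]{H20} S. Haran, \emph{Algebra over generalized rings}, arXiv:2006.15613.

\bibitem[H22]{H22} S. Haran, \emph{Homotopy and arithmetic}, arXiv:2204.03107.

\bibitem[HNP]{HNP} Y. Harpaz, J. Nuiten, M. Prasma, \emph{The abstract cotangent complex and Quillen cohomology of enriched categories}, arXiv:1612.02608.

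\bibitem[Ho]{Ho} T. Hoang, \emph{Quillen cohomology of enriched operads}, arXiv:2005.01198.

\bibitem[JP1]{JP1} M. Jibladze, T. Pirashvili, \emph{Cohomology of algebraic theories}, J. Algebra 137 (1991).

\bibitem[JP2]{JP2} M. Jibladze, T. Pirashvili, \emph{Quillen cohomology and Baues--Wirsching cohomology of algebraic theories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 47 (2006).

\bibitem[JS]{JS} A. Joyal, R. Street, \emph{The geometry of tensor calculus, I}, Adv. Math. 88 (1991).

\bibitem[KOW]{KOW} N. Kurokawa, H. Ochiai, M. Wakayama, \emph{Absolute derivations and zeta functions}, Doc. Math., Extra Volume Kato (2003).

\bibitem[LM]{LM} A. Lindenstrauss, I. Madsen, \emph{Topological Hochschild homology of number rings}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[Lu1]{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, 2009.

\bibitem[Lu2]{HA} J. Lurie, \emph{Higher algebra}, 2017.

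\bibitem[Mi]{Mi} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. 67 (1958).

\bibitem[Pi]{Pi} T. Pirashvili, \emph{Hodge decomposition for higher order Hochschild homology}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

\bibitem[PW]{PW} T. Pirashvili, F. Waldhausen, \emph{Mac Lane homology and topological Hochschild homology}, J. Pure Appl. Algebra 82 (1992).

\bibitem[Q]{Q} D. Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17 (1970).

\bibitem[Sch]{Sch} S. Schwede, \emph{Stable homotopy of algebraic theories}, Topology 40 (2001).

\bibitem[Se]{Se} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974).

\bibitem[TV]{TV} B. To\"en, M. Vaqui\'e, \emph{Au-dessous de $\Spec\ZZ$}, J. K-Theory 3 (2009).

\end{thebibliography}
\end{document}
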